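\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\modcat}{\mbox{{\rm -mod}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aus}{\mathcal{A}}
\newcommand{\GP}{\mathcal{GP}}

\begin{document}
\begin{center}
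{\Large\bf Resolving dualities and lengths of semidualizing modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\leftskip10truemm \rightskip10truemm \noindent
A semidualizing module over a commutative Artinian local ring need not have the same length as the ring. This answers a question of Cooper and Sather-Wagstaff. Moreover, the lengths of $n$ semidualizing modules and of all their partial tensor products can be prescribed independently, as arbitrary positive rational multiples of the length of the ring. Counterexamples occur over every field with radical fourth power zero. This is optimal, since equality of lengths is proved for all positively graded algebras. Applications include Gorenstein-projective modules whose duals have any prescribed relative length, and finite schemes none of whose finite flat covers is smoothable.
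\\[2mm]

\leftskip0truemm \rightskip0truemm

{\footnotesize\tableofcontents}

\section{Introduction}

A basic problem about an equivalence or a duality of module categories is to determine which invariants it preserves. Chen and Hu \cite{CH} proved that all dualities between resolving subcategories over Artin algebras are afforded by Wakamatsu tilting bimodules. For tilting bimodules they used these dualities to compare algebraic $K$-groups and semi-derived Ringel-Hall algebras of Gorenstein-projective modules. The most elementary invariant of a module is its class in the Grothendieck group, and a tilting duality transforms these classes linearly because it extends to bounded derived categories. Much less is known without the tilting hypothesis, which does not even follow from finiteness of projective dimension: the Wakamatsu tilting conjecture has recently been disproved by a noncommutative example \cite{OAI}.

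Over a commutative local algebra, the Grothendieck group is identified with $\mathbb{Z}$ by length. The Wakamatsu tilting bimodules whose two actions agree are the semidualizing modules of Foxby, Golod and Vasconcelos \cite{Foxby,Golod,Vasconcelos}. The two standard ones, the algebra and its injective cogenerator, have equal lengths. Cooper and Sather-Wagstaff asked whether this is a general fact \cite[Question 1.1]{CS} (see also \cite[Section 2]{BS}):

\smallskip
\emph{If $C$ is a semidualizing module over a Cohen-Macaulay local ring $Q$, must $e(J;C)=e(J;Q)$ for every ideal $J$ primary to the maximal ideal?}

\smallskip
\noindent Here $e$ denotes Hilbert-Samuel multiplicity, which is length when $Q$ is Artinian. The answer is affirmative for generically Gorenstein rings \cite{SW}. It is also affirmative for rings defined by monomial ideals or by fat points, and for rings whose localizations at minimal primes have radical square zero \cite[Theorem 1.2]{CS}.

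In this paper we show that the answer is negative in general, and that there is no inequality or product formula which could replace the equality. We also find the exact Loewy length at which the equality first fails.

The following conventions are used in the statements. We fix an arbitrary field $k$, and all rings are commutative. A \emph{local algebra} means a finite-dimensional local $k$-algebra $A$ with residue field $k$. Its maximal ideal is $\m_A$, and it is \emph{positively graded} if $A=\bigoplus_{i\geqslant0}A_i$ with $A_0=k$. Modules are finitely generated. We write $\ell(X)$ for the length of an $A$-module $X$ and put $X^*:=\Hom_A(X,A)$.

\begin{definition}
A module $T$ over a Noetherian ring $A$ is \emph{semidualizing} if the homothety map $A\to\Hom_A(T,T)$ is bijective and $\Ext_A^i(T,T)=0$ for all $i\geqslant1$.
\end{definition}

The duality $\Hom_A(-,T)$ sends $A$ to $T$, so it can preserve length only if $\ell(T)=\ell(A)$. Our main result says that the lengths of a whole system of semidualizing modules can be chosen freely.

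\begin{thm}\label{THM}
Let $n\geqslant1$. For every subset $I\subseteq\{1,\dots,n\}$, let $r_I$ be a positive rational number, with $r_\varnothing=1$. Then there exist a local algebra $A$ and semidualizing $A$-modules $T_I$, with $T_\varnothing=A$, such that:
\begin{enumerate}
\item $\ell(T_I)=r_I\,\ell(A)$ for all $I$;
\item if $I\cap J=\varnothing$, then $T_I\otimes_AT_J\cong T_{I\cup J}$ and $\Tor_i^A(T_I,T_J)=0$ for all $i\geqslant1$.
\end{enumerate}
\end{thm}

For $n=1$, every positive rational number is thus the ratio of the length of a semidualizing module to the length of its ring. For $n=2$, the lengths of two Tor-independent semidualizing modules put no restriction on the relative length of their tensor product. The next result locates the boundary between equality and its failure.

\begin{thm}\label{Loewy}
$(1)$ If a local algebra $A$ is positively graded, in particular if $\m_A^3=0$, then $\ell(T)=\ell(A)$ for every semidualizing $A$-module $T$.

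$(2)$ There is a local algebra $S$ of length $71$ with $\m_S^4=0$ which has a semidualizing module of length $69$.

$(3)$ Every rational number $r$ with $7/8<r<8/7$ equals $\ell(T)/\ell(S)$ for some semidualizing module $T$ over a local algebra $S$ with $\m_S^4=0$.
\end{thm}

The source of the discrepancy is the module of length $15$ with negative intersection multiplicity discovered by Dutta, Hochster and McLaughlin \cite{DHM} over a three-dimensional hypersurface. We use a version of that module which can be checked by hand. Two trivial extensions turn it first into a Gorenstein-projective module and then into a semidualizing module over an Artinian ring. Theorem \ref{THM} is obtained from this single example by tensor products and one more trivial extension.

In arbitrary dimension the theorems have the following form. We call an Artinian local ring \emph{gradable} if it has a grading by natural numbers whose degree zero part is a field.

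\begin{cor}\label{Mult}
$(1)$ For every $d\geqslant0$ and every positive rational number $r$, there is a complete Cohen-Macaulay local $k$-algebra $Q$ of dimension $d$ with a semidualizing module $C$ such that $e(J;C)=r\,e(J;Q)$ for all $\m_Q$-primary ideals $J$.

$(2)$ Let $Q$ be a Noetherian local ring such that $Q_\p$ is Gorenstein or gradable for every minimal prime $\p$. Then $e(J;C)=e(J;Q)$ for all semidualizing $Q$-modules $C$ and all $\m_Q$-primary ideals $J$.
\end{cor}

For rings containing a field, part (2) includes the known cases listed above, after completion where necessary.

The ratio $\ell(T)/\ell(A)$ survives both flat extension and deformation, and so it gives an obstruction to smoothing. Following \cite{AGP}, a \emph{quasi-deformation} of $A$ is a diagram $A\to A'\leftarrow Q$ of local homomorphisms of Noetherian local rings, where the first map is flat and the second is surjective with kernel generated by a regular sequence.

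\begin{cor}\label{Deform}
Let $A$ be a local algebra having a semidualizing module $T$ with $\ell(T)\neq\ell(A)$, for instance the algebra in Theorem \ref{Loewy}$(2)$.

$(1)$ For every quasi-deformation $A\to A'\leftarrow Q$ with $Q$ complete, there is a minimal prime $\p$ of $Q$ such that $Q_\p$ is neither Gorenstein nor gradable.

$(2)$ No nonzero finite flat $A$-algebra is smoothable. In particular, $A\otimes_kB$ is not smoothable for any local algebra $B$.
\end{cor}

The commutative Tachikawa conjecture is known for generically Gorenstein rings \cite{ABS} and for positively graded rings (see \cite{LMS} for characteristic different from two). Corollary \ref{Deform} shows that quasi-deformations cannot take every ring to one which is generically of these two kinds. We do not settle that conjecture, nor the commutative Auslander-Reiten conjecture.

Finally, we consider the duality $(-)^*$ on the category $\GP(A)$ of Gorenstein-projective modules. We denote by $\mathcal{SDH}(\GP(A))$ its semi-derived Ringel-Hall algebra, as in \cite[Section 4.2]{CH}.

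\begin{cor}\label{GProj}
$(1)$ Every positive rational number equals $\ell(X^*)/\ell(X)$ for some cyclic Gorenstein-projective module $X$ over a local algebra.

$(2)$ There is a positively graded local algebra $A$ of length $35$ with $\m_A^4=0$ for which $(-)^*:\GP(A)\to\GP(A)$ is not induced by any endomorphism of $K_0(A\modcat)$. If $k$ is finite, then $[A]$ is not central in $\mathcal{SDH}(\GP(A))$.
\end{cor}

The contents are arranged as follows. Section 2 collects the facts on change of rings and multiplicities that we need. In Section 3 we construct the basic example, treat graded algebras, and prove Theorems \ref{Loewy} and \ref{THM}. Section 4 contains the proofs of the three corollaries.

\section{Preliminaries}

This section fixes notation and records some standard properties of semidualizing modules.

\subsection{Notation and definitions}

Let $A$ be a local algebra. Then $\ell(X)=\dim_kX$ for every $A$-module $X$. We put $D:=\Hom_k(-,k)$. The \emph{trivial extension} $A\ltimes X$ is the local algebra $A\oplus X$ in which $X^2=0$. Its maximal ideal satisfies
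\begin{equation}\label{powers}
\m_{A\ltimes X}^{\,i}=\m_A^i\oplus\m_A^{i-1}X\qquad(i\geqslant1).
\end{equation}

An $A$-module $X$ is \emph{Gorenstein-projective} if it is the cokernel of a differential in an exact complex $P^\bullet$ of finitely generated free modules such that $\Hom_A(P^\bullet,A)$ is exact. Equivalently, the biduality map $X\to X^{**}$ is bijective and $\Ext_A^i(X,A)=0=\Ext_A^i(X^*,A)$ for all $i\geqslant1$. In this case $X^*$ is Gorenstein-projective as well.

The \emph{Auslander class} $\Aus_T(A)$ of a semidualizing module $T$ consists of the modules $X$ for which the natural map $X\to\Hom_A(T,T\otimes_AX)$ is bijective and
$$\Tor^A_i(T,X)=0=\Ext_A^i(T,T\otimes_AX)\qquad(i\geqslant1).$$
It is closed under finite direct sums. For $T=A$ it contains all modules.

\subsection{Semidualizing modules under change of rings}

The next two lemmas are known (see \cite{Christensen,Gerko}). Their short proofs are included for convenience.

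\begin{lem}\label{change}
Let $A\to B$ be a homomorphism of local algebras.

$(1)$ If $B$ is Gorenstein-projective as an $A$-module, then $\Hom_A(B,A)$ is a semidualizing $B$-module.

$(2)$ If $T$ is a semidualizing $A$-module and $B\in\Aus_T(A)$, then $B\otimes_AT$ is a semidualizing $B$-module.
\end{lem}

\begin{proof}
(1) Put $U:=\Hom_A(B,A)$. Applying $\Hom_A(B,-)$ to an injective resolution of $A$ gives an injective resolution of $U$ over $B$. Hence $\Ext^i_B(U,U)\cong\Ext^i_A(U,A)$ for all $i$. This vanishes for $i\geqslant1$. For $i=0$, the isomorphism identifies the homothety map with the biduality map of the $A$-module $B$.

(2) Applying $B\otimes_A-$ to a free resolution of $T$ gives a free resolution of $B\otimes_AT$. Hence $\Ext_B^i(B\otimes_AT,B\otimes_AT)\cong\Ext^i_A(T,T\otimes_AB)$. This vanishes for $i\geqslant1$. For $i=0$, the homothety map corresponds to the natural map $B\to\Hom_A(T,T\otimes_AB)$.
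\end{proof}

\begin{lem}\label{Auslander}
Let $T$ and $T'$ be semidualizing modules over local algebras $A$ and $A'$, respectively.

$(1)$ Both $A$ and $DT$ belong to $\Aus_T(A)$, and $T\otimes_ADT\cong DA$.

$(2)$ The module $T\otimes_kT'$ is semidualizing over $A\otimes_kA'$. If $X\in\Aus_T(A)$ and $X'\in\Aus_{T'}(A')$, then $X\otimes_kX'\in\Aus_{T\otimes_kT'}(A\otimes_kA')$.
\end{lem}

\begin{proof}
(1) The assertion for $A$ is the definition of a semidualizing module. Since $D\Tor_i^A(T,DT)\cong\Ext_A^i(T,T)$, the higher Tor groups vanish and evaluation gives $T\otimes_ADT\cong DA$. The module $DA$ is injective, and the composite
$$DT\longrightarrow\Hom_A(T,T\otimes_ADT)\cong\Hom_A(T,DA)\cong DT$$
is the identity. Thus $DT\in\Aus_T(A)$.

(2) Apply the K\"unneth formulas for Ext and Tor to the tensor product over $k$ of free resolutions of $T$ and $T'$.
\end{proof}

\subsection{Multiplicities and lifting}

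Let $Q$ be a Noetherian local ring of dimension $d$, and let $J$ be an $\m_Q$-primary ideal. For a $Q$-module $X$, put
$$e(J;X):=d!\lim_{n\to\infty}\ell(X/J^nX)/n^d.$$
This is additive on short exact sequences, and
\begin{equation}\label{assoc}
e(J;X)=\sum_{\dim Q/\p=d}\ell_{Q_\p}(X_\p)\,e(J;Q/\p).
\end{equation}
If $\mathbf{x},\mathbf{y}$ is a system of parameters and $\mathbf{x}$ is regular on $Q$ and on $X$, then
\begin{equation}\label{cut}
e((\mathbf{x},\mathbf{y});X)=e((\mathbf{y});X/\mathbf{x}X),
\end{equation}
where the right side is computed over $Q/(\mathbf{x})$. See \cite[Sections 4.6 and 4.7]{BH}.

We also need the following published facts; see \cite[Section 2]{CS}, and \cite[(4.2)]{FS} for (3).

\begin{lem}\label{lift}
Let $Q$ be a Noetherian local ring and $\mathbf{x}$ a $Q$-regular sequence in $\m_Q$.
\begin{enumerate}
\item Base change along a flat homomorphism of Noetherian rings preserves semidualizing modules.
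\item The sequence $\mathbf{x}$ is regular on every semidualizing $Q$-module.
\item If $Q$ is complete, then every semidualizing $Q/(\mathbf{x})$-module is isomorphic to $C/\mathbf{x}C$ for a semidualizing $Q$-module $C$.
\end{enumerate}
\end{lem}

\section{Lengths of modules under resolving dualities}

In this section we first construct a Gorenstein-projective module whose dual has a different length. We then show that a grading forces equality of lengths for semidualizing modules, and prove the two theorems.

\subsection{A periodic complete projective resolution}

Consider the graded local algebra
$$E:=k[x,y,u,v]\big/\big((xv-yu)+(y,u,x-v)^3\big),$$
where all variables have degree one, and the matrices
$$\alpha:=\begin{pmatrix}x&y\\u+y^2&v\end{pmatrix},\qquad
\beta:=\begin{pmatrix}v&-y\\-u-y^2&x\end{pmatrix}$$
over $E$. We have $\alpha\beta=\beta\alpha=0$, because $xv-yu-y^3=0$ in $E$. For an $E$-module $X$, let $\alpha_X$ and $\beta_X$ be the induced endomorphisms of $X^2$. Their ranks as $k$-linear maps satisfy
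\begin{equation}\label{rankbound}
\rank\alpha_X+\rank\beta_X\leqslant2\,\ell(X),
\end{equation}
with equality if and only if the complex
$$P^\bullet(X):\quad\cdots\longrightarrow X^2\xrightarrow{\ \alpha\ }X^2\xrightarrow{\ \beta\ }X^2\xrightarrow{\ \alpha\ }X^2\longrightarrow\cdots$$
is exact.

\begin{lem}\label{E}
The algebra $E$ has length $20$, it vanishes in degrees greater than $3$, and $\rank\alpha_E=\rank\beta_E=20$.
\end{lem}

\begin{proof}
Put $w:=x-v$. Then $xv-yu=x^2-wx-yu$, so $E$ is free with basis $1,x$ over the algebra $k[y,u,w]/(y,u,w)^3$ of length $10$. This gives the first two assertions. It also shows that $E$ has a filtration with ten factors isomorphic to $E/(y,u,w)=k[x]/(x^2)$. On each factor, both matrices act as $x$ times the identity and have rank $2$. The rank of a map preserving a filtration is at least the sum of its ranks on the factors. Hence both ranks on $E$ are at least $20$, and \eqref{rankbound} gives equality.
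\end{proof}

We now define a module modelled on that of \cite{DHM}. Let $U$ be the free module with basis $e,f$ over $k[y,v]/(y,v)^3$. Write $U=U_0\oplus U_1\oplus U_2$, where $U_i$ consists of the combinations of $e$ and $f$ with coefficients homogeneous of degree $i$. These spaces have dimensions $2$, $4$ and $6$. Put
$$\mu_1:=y^2,\qquad\mu_2:=yv,\qquad\mu_3:=v^2,\qquad W:=U\oplus kg_1\oplus kg_2\oplus kg_3.$$
Let $y$ and $v$ act on $U$ in the given way, let $xU=uU=0$, and set
\begin{equation}\label{action}
xg_i=\mu_ie,\qquad yg_i=ug_i=\mu_if,\qquad vg_i=0\qquad(i=1,2,3).
\end{equation}
Each variable maps $g_i$ into $U_2$ and annihilates $U_2$. Thus every product of two variables annihilates the $g_i$, and every such product involving $x$ or $u$ annihilates $W$. It follows that the four operators commute, and that $xv$, $yu$ and all monomials of degree three act as zero. Therefore $W$ is an $E$-module of length $15$. It is graded if we place $U_i$ in degree $i+1$ and the $g_i$ in degree $2$.

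\begin{lem}\label{W}
We have $\rank\alpha_W=14$ and $\rank\beta_W=16$.
\end{lem}

\begin{proof}
Write elements of $W^2$ as pairs, and put $Z:=U_2\oplus U_2\subseteq W^2$, of dimension $12$. We show that both images contain $Z$.

First consider
$$\alpha(w_1,w_2)=\big(xw_1+yw_2,\ (u+y^2)w_1+vw_2\big).$$
Let $U_3$ be the $8$-dimensional space of combinations of $e$ and $f$ whose coefficients are cubic forms in the polynomial ring $k[y,v]$. Define
$$\pi:Z\longrightarrow U_3,\qquad(z_1,z_2)\longmapsto vz_1-yz_2,$$
using multiplication of polynomials. Its kernel consists of the pairs $(yz,vz)=\alpha(0,z)$ with $z\in U_1$, and so lies in $\Img\alpha_W$. By \eqref{action}, $\alpha$ maps $(e,0)$, $(f,0)$, $(0,g_i)$ and $(g_i,0)$ into $Z$, and
\begin{align*}
\pi\alpha(f,0)&=-y^3f,&\pi\alpha(0,g_i)&=v\mu_if,\\
\pi\alpha(e,0)&=-y^3e,&\pi\alpha(g_i,0)&=v\mu_ie-y\mu_if.
\end{align*}
The elements in the first row span all cubic multiples of $f$. Modulo these, the second row spans all cubic multiples of $e$. Hence $Z\subseteq\Img\alpha_W$. Modulo $Z$, the image has basis $\alpha(0,e)=(ye,ve)$ and $\alpha(0,f)=(yf,vf)$. Thus $\rank\alpha_W=12+2$.

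Next consider
$$\beta(w_1,w_2)=\big(vw_1-yw_2,\ -(u+y^2)w_1+xw_2\big).$$
It maps $U_1\oplus U_1$ onto $U_2\oplus0$. Moreover,
$$\beta(g_i,0)=(0,-\mu_if),\qquad\beta(0,g_i)=(-\mu_if,\mu_ie).$$
Hence $Z\subseteq\Img\beta_W$. Modulo $Z$, the image has basis $(ye,0)$, $(ve,0)$, $(yf,0)$, $(vf,0)$. Thus $\rank\beta_W=12+4$.
\end{proof}

\begin{prop}\label{basic}
For $j\geqslant1$, let $A:=E\ltimes W^j$ and $M:=\Coker\alpha_A$. Then $A$ is a positively graded local algebra with $\m_A^4=0$, the module $M$ is Gorenstein-projective, $\m_A^3M=0=\m_A^3M^*$, and
$$\ell(A)=20+15j,\qquad\ell(M)=20+16j,\qquad\ell(M^*)=20+14j.$$
\end{prop}

\begin{proof}
The algebra $A$ is graded in degrees $0,\dots,3$, with degree zero part $k$. Hence $\m_A^4=0$. As an $E$-module, $A=E\oplus W^j$. Lemmas \ref{E} and \ref{W} give
$$\rank\alpha_A=20+14j,\qquad\rank\beta_A=20+16j.$$
The sum of these ranks is $2\,\ell(A)$, so $P^\bullet(A)$ is exact.

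Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ carries the transpose $\alpha^{t}$ to $\beta$ and $\beta^{t}$ to $\alpha$. Thus $\Hom_A(P^\bullet(A),A)$ is exact too, and $M$ is Gorenstein-projective. Furthermore,
$$M\cong\Img\beta_A,\qquad M^*\cong\Ker\alpha_A^{t}\cong\Ker\beta_A=\Img\alpha_A.$$
This gives the lengths. Both modules embed in $\m_AA^2$, so they are annihilated by $\m_A^3$.
\end{proof}

\subsection{Semidualizing modules over graded algebras}

The algebra in Proposition \ref{basic} is graded, but the matrices are not homogeneous. For a module without self-extensions this kind of inhomogeneity can always be removed. The principle is well known (compare \cite[Section 6]{KMV}), and we prove the form that we need.

\begin{lem}\label{gradable}
Suppose that $k$ is algebraically closed. Let $A$ be a positively graded local algebra and $T$ an $A$-module with $\Ext_A^1(T,T)=0$. Then there are an integer $d>0$ and a decomposition $T=\bigoplus_{j\in\mathbb{Z}}T_j$ such that $A_iT_j\subseteq T_{j+di}$ for all $i$ and $j$.
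\end{lem}

\begin{proof}
For $\lambda\in\Gm$, let $\sigma_\lambda$ be the automorphism of $A$ which multiplies $A_i$ by $\lambda^i$. Consider the linear algebraic group
$$G:=\{(\lambda,\varphi)\in\Gm\times{\rm GL}_k(T)\mid\varphi(at)=\sigma_\lambda(a)\varphi(t)\mbox{ for all }a\in A,\ t\in T\}.$$
Since $\Ext^1_A(T,T)=0$, Voigt's lemma \cite{Gabriel} shows that the isomorphism class of $T$ is open in the variety of $A$-module structures on the vector space $T$. The twist of $T$ by $\sigma_\lambda$ is therefore isomorphic to $T$ for all $\lambda$ in a neighborhood of $1$. So the image of the projection $G\to\Gm$ is a subgroup containing a nonempty open set, and hence equals $\Gm$.

The identity component of $G$ then also maps onto $\Gm$, and so does a maximal torus of it \cite[Proposition 11.14]{Borel}. Consequently, $G$ has a one-parameter subgroup $s\mapsto(s^d,\varphi_s)$ with $d>0$. The weight spaces $T_j$ of $s\mapsto\varphi_s$ have the required property.
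\end{proof}

The following computation with Hilbert series is of the kind used in \cite{ABSally,LMS}.

\begin{prop}\label{graded}
If $T$ is a semidualizing module over a positively graded local algebra $A$, then $\ell(T)=\ell(A)$.
\end{prop}

\begin{proof}
Extending scalars, we may assume that $k$ is algebraically closed. By Lemma \ref{gradable}, after multiplying all degrees of $A$ by a positive integer, we may assume that $T$ is a graded module.

Let $F$ be its minimal graded free resolution, with $F_i=\bigoplus_jA(-j)^{b_{ij}}$. The least degree of a generator of $F_i$ is strictly increasing in $i$. Hence
$$P(t):=\sum_{i,j}(-1)^ib_{ij}t^j\in\mathbb{Z}((t))$$
is defined, and the Hilbert series of $T$ and $A$ satisfy $H_T(t)=P(t)H_A(t)$.

In each internal degree, the complex $\Hom_A(F,T)$ has only finitely many nonzero terms. Its only cohomology is $\Hom_A(T,T)\cong A$, in cohomological degree zero. Taking Euler characteristics gives $P(t^{-1})H_T(t)=H_A(t)$ in $\mathbb{Z}((t^{-1}))$. Multiplying by $H_A(t^{-1})$, we obtain the identity of Laurent polynomials
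$$H_T(t^{-1})H_T(t)=H_A(t^{-1})H_A(t).$$
At $t=1$ it reads $\ell(T)^2=\ell(A)^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{Loewy} and \ref{THM}}

We start with the examples of small Loewy length.

\medskip
{\bf Proof of Theorem \ref{Loewy}.}
(1) The graded case is Proposition \ref{graded}. If $\m_A^3=0$, choose a vector space complement $V$ of $\m_A^2$ in $\m_A$. Then $A=k\oplus V\oplus\m_A^2$ is a positive grading.

(2) Take $A$ and $M$ as in Proposition \ref{basic}. For integers $s,s'\geqslant0$, put
$$S:=A\ltimes\big(M^s\oplus(M^*)^{s'}\big),\qquad T:=\Hom_A(S,A).$$
As an $A$-module, $S$ is Gorenstein-projective. Hence $T$ is a semidualizing $S$-module by Lemma \ref{change}(1). Moreover, $\m_S^4=0$ by \eqref{powers} and Proposition \ref{basic}. Since $T\cong A\oplus(M^*)^s\oplus M^{s'}$ as $A$-modules, we have
\begin{equation}\label{ST}
\ell(S)=(20+15j)b+ja,\qquad\ell(T)=(20+15j)b-ja,
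\end{equation}
where $a:=s-s'$ and $b:=1+s+s'$. For $j=s=1$ and $s'=0$, these lengths are $71$ and $69$.

(3) For $r=1$, take $T=S$. Otherwise put $c:=(1-r)/(1+r)$, so that $0<|c|<1/15$. For $j$ a sufficiently large power of $2$, the rational number $c(20+15j)/j$ has absolute value less than $1$ and negative $2$-adic valuation. Write it as $a/b$ in lowest terms with $b>0$. Then $b>|a|$, $b$ is even and $a$ is odd. Hence $s:=(b+a-1)/2$ and $s':=(b-a-1)/2$ are nonnegative integers with $s-s'=a$ and $1+s+s'=b$. Now \eqref{ST} gives $\ell(T)/\ell(S)=(1-c)/(1+c)=r$. \hfill$\Box$

\medskip
For the main theorem, we use the fact that tensoring with $T$ multiplies the length of $S$ by $\ell(T)/\ell(S)$, but multiplies the length of $DT$ by the reciprocal of this number.

\medskip
{\bf Proof of Theorem \ref{THM}.}
All subsets below are subsets of $\{1,\dots,n\}$, and $I\triangle K$ denotes symmetric difference. The matrix
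$$H(\rho):=\big(\rho^{|I\triangle K|}\big)_{I,K}$$
tends to the identity as $\rho$ tends to $0$. So for all sufficiently small $\rho>0$ it is invertible, and $H(\rho)^{-1}(r_I)_I$ has positive entries. Fix such a $\rho$ of the form $(69/71)^m$. Clearing denominators, we find positive integers $N$ and $c_K$ with
\begin{equation}\label{linear}
\sum_Kc_K\,\rho^{|I\triangle K|}=Nr_I\qquad\mbox{for all }I.
\end{equation}

Take $m$-th tensor powers over $k$ of the algebra and the module in Theorem \ref{Loewy}(2). By Lemma \ref{Auslander}(2), this gives a local algebra $S$ and a semidualizing $S$-module $T$ with $\ell(T)=\rho\,\ell(S)$. Put $R:=S^{\otimes n}$, and define two families of $R$-modules by tensor products over $k$ with $n$ factors:
\begin{itemize}
\item the $i$-th factor of $C_I$ is $T$ if $i\in I$, and $S$ otherwise;
\item the $i$-th factor of $X_K$ is $DT$ if $i\in K$, and $S$ otherwise.
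\end{itemize}
By Lemma \ref{Auslander}, each $C_I$ is semidualizing, and $X_K\in\Aus_{C_I}(R)$ for all $I$ and $K$. The $i$-th factor of $C_I\otimes_RX_K$ is $S$ or $T\otimes_SDT\cong DS$ when $i\notin I\triangle K$, and it is $T$ or $DT$ when $i\in I\triangle K$. Therefore
\begin{equation}\label{table}
\ell(C_I\otimes_RX_K)=\rho^{|I\triangle K|}\,\ell(R).
\end{equation}

Since $X_\varnothing=R$ and $c_\varnothing\geqslant1$, we can write $\bigoplus_KX_K^{c_K}=R\oplus X$ for an $R$-module $X$. Define
$$A:=R\ltimes X,\qquad T_I:=A\otimes_RC_I.$$
Then $A\in\Aus_{C_I}(R)$, so $T_I$ is a semidualizing $A$-module by Lemma \ref{change}(2). By \eqref{linear} and \eqref{table}, $\ell(T_I)=Nr_I\,\ell(R)$. In particular $\ell(A)=\ell(T_\varnothing)=N\ell(R)$, and (1) follows.

If $I\cap J=\varnothing$, then the K\"unneth formula gives $C_I\otimes^{\mathbf{L}}_RC_J\simeq C_{I\cup J}$. Also $T_K\simeq A\otimes^{\mathbf{L}}_RC_K$ for every $K$, because $A\in\Aus_{C_K}(R)$. Hence
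$$T_I\otimes^{\mathbf{L}}_AT_J\simeq A\otimes^{\mathbf{L}}_R(C_I\otimes^{\mathbf{L}}_RC_J)\simeq T_{I\cup J}.$$
This proves (2). \hfill$\Box$

\begin{rem}
The algebra of length $71$ admits no positive grading, by Theorem \ref{Loewy}$(1)$, although it is a trivial extension of a positively graded algebra. Proposition \ref{basic} shows that the conclusion of Theorem \ref{Loewy}$(1)$ does not extend to all modules on which a resolving duality is defined: over a graded algebra, $(-)^*$ can change the length of a Gorenstein-projective module.
\end{rem}

\section{Applications to multiplicities and homological invariants}

In this section we pass from lengths to multiplicities and deduce the obstruction to smoothing. We then return to Gorenstein-projective modules.

\subsection{Multiplicities and quasi-deformations}

We first check that flat base change preserves the ratio of lengths.

\begin{lem}\label{flat}
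Let $A$ be a local algebra, $T$ an $A$-module and $A\to A'$ a flat local homomorphism of Noetherian local rings. For every $\m_{A'}$-primary ideal $J$,
$$\frac{e(J;A'\otimes_AT)}{e(J;A')}=\frac{\ell(T)}{\ell(A)}.$$
\end{lem}

\begin{proof}
By flatness, a composition series of $T$ induces a filtration of $A'\otimes_AT$ with $\ell(T)$ factors isomorphic to $A'/\m_AA'$. Hence $e(J;A'\otimes_AT)=\ell(T)\,e(J;A'/\m_AA')$. The same formula holds with $A$ in place of $T$, and $e(J;A')>0$.
\end{proof}

{\bf Proof of Corollary \ref{Mult}.}
(1) By Theorem \ref{THM}, there is a semidualizing module $T$ over a local algebra $A$ with $\ell(T)=r\,\ell(A)$. Put $Q:=A[[t_1,\dots,t_d]]$ and $C:=Q\otimes_AT$, and apply Lemmas \ref{lift}(1) and \ref{flat}.

(2) By \eqref{assoc}, it is enough to show $\ell(C_\p)=\ell(Q_\p)$ for each minimal prime $\p$. The module $C_\p$ is semidualizing over $Q_\p$. If $Q_\p$ is gradable, apply Proposition \ref{graded} over its degree zero part. Suppose that $Q_\p$ is Gorenstein. It has a simple socle and $C_\p$ is faithful, so $Q_\p$ embeds in $C_\p$. The embedding splits because $Q_\p$ is self-injective. As $C_\p$ has a local endomorphism ring, $C_\p\cong Q_\p$. \hfill$\Box$

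\medskip
A finite-dimensional $k$-algebra $B$ will be called \emph{smoothable} if there are a complete discrete valuation ring $\mathcal{O}$ with residue field $K\supseteq k$ and a finite free $\mathcal{O}$-algebra whose special fiber is $B\otimes_kK$ and whose generic fiber is reduced. The usual definition asks for an \'etale generic fiber, so Corollary \ref{Deform}(2) applies to it as well.

\medskip
{\bf Proof of Corollary \ref{Deform}.}
(1) Write $A'=Q/(\mathbf{x})$ with $\mathbf{x}$ a regular sequence. By Lemma \ref{lift}, there is a semidualizing $Q$-module $C$ with $C/\mathbf{x}C\cong A'\otimes_AT$, and $\mathbf{x}$ is regular on $C$. Extend $\mathbf{x}$ to a system of parameters $\mathbf{x},\mathbf{y}$ of $Q$. By \eqref{cut} and Lemma \ref{flat},
$$\frac{e((\mathbf{x},\mathbf{y});C)}{e((\mathbf{x},\mathbf{y});Q)}=\frac{e((\mathbf{y});A'\otimes_AT)}{e((\mathbf{y});A')}=\frac{\ell(T)}{\ell(A)}\neq1.$$
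Hence $Q$ does not satisfy the hypothesis of Corollary \ref{Mult}(2).

(2) Suppose that a nonzero finite flat $A$-algebra $B$ is smoothable. The finite free $\mathcal{O}$-algebra in the definition is a product of complete local rings. Let $Q$ be one of them, and let $z$ be a uniformizer of $\mathcal{O}$. Then $z$ is regular on $Q$, and $Q/zQ$ is a local factor of $B\otimes_kK$, hence is flat over $A$. So $A\to Q/zQ\leftarrow Q$ is a quasi-deformation. No minimal prime of $Q$ contains $z$, and $Q[z^{-1}]$ is reduced. Thus the localizations of $Q$ at its minimal primes are fields, contradicting (1). \hfill$\Box$

\subsection{Grothendieck groups and semi-derived Ringel-Hall algebras}

Suppose for the moment that $k$ has $q$ elements. We use the conventions of \cite[Section 4.2]{CH}. The Ringel-Hall algebra of $\GP(A)$ has a $\mathbb{Q}$-basis consisting of the isomorphism classes of Gorenstein-projective modules, and its product is
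$$[X]\diamond[Y]=\sum_{[L]}\frac{|\Ext_A^1(X,Y)_L|}{|\Hom_A(X,Y)|}\,[L],$$
where the numerator counts extensions with middle term $L$. For a local algebra $A$, the algebra $\mathcal{SDH}(\GP(A))$ is obtained by inverting $[A]$. Since $A$ is projective and injective in $\GP(A)$,
\begin{equation}\label{Hall}
[A]\diamond[X]=q^{-\ell(X)}[A\oplus X],\qquad[X]\diamond[A]=q^{-\ell(X^*)}[A\oplus X].
\end{equation}
By the Krull-Schmidt theorem, multiplication by $[A]$ on either side is injective. Hence the Ringel-Hall algebra embeds in $\mathcal{SDH}(\GP(A))$.

\medskip
{\bf Proof of Corollary \ref{GProj}.}
(1) Given $r$, choose a semidualizing module $T$ over a local algebra $A$ with $\ell(T)=r\,\ell(A)$, by Theorem \ref{THM}. Put $B:=A\ltimes T$, and let $X:=B/T\cong A$. We use the standard change of rings from \cite{HJ}. The $B$-module $\Hom_A(B,T)$ is free of rank one, generated by the projection $B\to T$, and $\Ext_A^i(B,T)=0$ for $i\geqslant1$. Consequently,
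$$\Ext^i_B(Y,B)\cong\Ext_A^i(Y,T)\qquad(i\geqslant0)$$
for every $B$-module $Y$.

As $T$ is faithful over $A$, the annihilator of the ideal $T$ in $B$ is $T$ itself. Thus $X^*:=\Hom_B(X,B)\cong T$, and the biduality map $X\to X^{**}$ is injective. The displayed isomorphisms give $\ell(X^{**})=\ell(A)=\ell(X)$ and $\Ext_B^i(X,B)=0=\Ext_B^i(X^*,B)$ for $i\geqslant1$. So $X$ is a cyclic Gorenstein-projective $B$-module, and $\ell(X^*)=r\,\ell(X)$.

(2) Take $A$ and $M$ from Proposition \ref{basic} with $j=1$. Then $\ell(A)=35$, $\ell(M)=36$ and $\ell(M^*)=34$. An endomorphism of $K_0(A\modcat)\cong\mathbb{Z}$ inducing $(-)^*$ would fix the nonzero class of $A$, and so would be the identity. This is impossible since $\ell(M^*)\neq\ell(M)$. If $k$ has $q$ elements, then \eqref{Hall} gives
$$[M]\diamond[A]=q^{2}\,[A]\diamond[M]\neq0.$$
Hence $[A]$ is not central in $\mathcal{SDH}(\GP(A))$. \hfill$\Box$

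\begin{thebibliography}{99}
\footnotesize

\bibitem{ABSally} L. L. Avramov, R.-O. Buchweitz and J. D. Sally, Laurent coefficients and Ext of finite graded modules, \emph{Math. Ann.} \textbf{307} (1997), 401--415.

\bibitem{ABS} L. L. Avramov, R.-O. Buchweitz and L. M. \c{S}ega, Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa, \emph{J. Pure Appl. Algebra} \textbf{201} (2005), 218--239.

\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, Complete intersection dimension, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{86} (1997), 67--114.

\bibitem{BS} K. A. Beck and S. Sather-Wagstaff, A somewhat gentle introduction to differential graded commutative algebra, arXiv:1307.0369.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second edition, Grad. Texts in Math. \textbf{126}, Springer, 1991.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

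\bibitem{CH} H. X. Chen and J. S. Hu, Resolving dualities and applications to homological invariants, arXiv:2209.11627.

\bibitem{Christensen} L. W. Christensen, Semi-dualizing complexes and their Auslander categories, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 1839--1883.

\bibitem{CS} S. M. Cooper and S. Sather-Wagstaff, Multiplicities of semidualizing modules, \emph{Comm. Algebra} \textbf{41} (2013); arXiv:1001.2632.

\bibitem{DHM} S. P. Dutta, M. Hochster and J. E. McLaughlin, Modules of finite projective dimension with negative intersection multiplicities, \emph{Invent. Math.} \textbf{79} (1985), 253--291.

\bibitem{Foxby} H.-B. Foxby, Gorenstein modules and related modules, \emph{Math. Scand.} \textbf{31} (1972), 267--284.

\bibitem{FS} A. Frankild and S. Sather-Wagstaff, The set of semidualizing complexes is a nontrivial metric space, \emph{J. Algebra} \textbf{308} (2007), 124--143.

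\bibitem{Gabriel} P. Gabriel, Finite representation type is open, in: \emph{Representations of algebras}, Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

\bibitem{Gerko} A. Gerko, On the structure of the set of semidualizing complexes, \emph{Illinois J. Math.} \textbf{48} (2004), 965--976.

\bibitem{Golod} E. S. Golod, G-dimension and generalized perfect ideals, \emph{Trudy Mat. Inst. Steklov.} \textbf{165} (1984), 62--66.

\bibitem{HJ} H. Holm and P. J{\o}rgensen, Semi-dualizing modules and related Gorenstein homological dimensions, \emph{J. Pure Appl. Algebra} \textbf{205} (2006), 423--445.

\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, On two examples by Iyama and Yoshino, \emph{Compos. Math.} \textbf{147} (2011), 591--612.

\bibitem{LMS} J. Lyle, J. Monta\~no and K. Sather-Wagstaff, Exterior powers and Tor-persistence, \emph{J. Pure Appl. Algebra} \textbf{226} (2022).

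\bibitem{OAI} OpenAI, A counterexample to Tachikawa's second conjecture, preprint, September 23, 2026, github.com/openai/math.

\bibitem{SW} S. Sather-Wagstaff, Semidualizing modules and the divisor class group, \emph{Illinois J. Math.} \textbf{51} (2007), 255--285.

\bibitem{Vasconcelos} W. V. Vasconcelos, \emph{Divisor theory in module categories}, North-Holland Math. Stud. \textbf{14}, North-Holland, 1974.

\end{thebibliography}

\end{document}
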